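\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\KK}{{\cal K}}
\newcommand{\EE}{\mathbb E}

\title{Lov\'asz-type bounds for simultaneous communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In zero-error broadcasting, one transmitted word must deliver a separate message to each of $r$ users, and user $i$ confuses the letters that are adjacent in a graph $G_i$. Weinstein asked whether the Lov\'asz bound on the Shannon capacity extends to this setting.

We show that it does, for any number of users. Our main theorem says that adding a user with graph $G$ to an arbitrary system of total rate $\log Z$ gives total rate at most $\log(Z+\tau(G))$, where $\tau$ is a semidefinite relative of the Lov\'asz number. It follows that whenever $\tau(G_i)$ is at most a constant times the Shannon capacity of $G_i$ for all $i$, time sharing achieves the entire capacity region up to a total of $\log r+O(1)$ bits. This covers Paley graphs, Kneser graphs and random self-complementary graphs, in any combination and under any labelling of the alphabet.

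We also give a single-letter outer bound that equals the Lov\'asz bound for one user and is exact whenever all the graphs are disjoint unions of cliques.
\end{abstract}

\section{Introduction}

One transmitter serves $r$ users over an alphabet $\Sigma$ of $k$ letters. The noise of user $i$ is described by a graph $G_i$ on $\Sigma$. Two letters are \emph{confusable} in $G_i$ if they are equal or adjacent, and two words of the same length are confusable if they are confusable in every position. A \emph{scheme} of length $n$ is a map
$$
\phi:[m_1]\times\cdots\times[m_r]\to\Sigma^n
$$
such that $\phi(u)$ and $\phi(v)$ are not confusable in $G_i$ whenever $u_i\ne v_i$. A rate vector $(R_1,\ldots,R_r)$ is \emph{feasible} if it is a limit of vectors $(\frac1n\log m_1,\ldots,\frac1n\log m_r)$ of schemes. All logarithms are in base 2. For one user the largest feasible rate is $\log c(G_1)$, where $c(G)$ is the Shannon capacity \cite{S}.

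For nonnegative weights $\beta=(\beta_1,\ldots,\beta_r)$ put
$$
S_\beta(G_1,\ldots,G_r)=\sup\ \frac1n\sum_i\beta_i\log m_i ,
$$
where the supremum is over all schemes, and put $S_\beta=0$ when there are no users. This is the largest value of $\sum_i\beta_iR_i$ on a feasible vector. When all the weights are 1 we call it the \emph{total rate} of the system.

The model is due to Weinstein \cite{W}. Its central question is how much can be gained by encoding the messages jointly. Weinstein asked for converse bounds that extend those of Lov\'asz \cite{L} and Haemers \cite{H1}, and singled out the case of two users with complementary graphs.

\subsection{Initial Observations}

The following facts are the starting point in \cite{W}.

\begin{prop}[\cite{W}]\label{p-basic}
Every feasible vector satisfies $R_i\le\log c(G_i)$ for all $i$, and $\sum_iR_i\le\log c(\cap_iG_i)$. If $x_i\ge0$ and $\sum_ix_i\le1$, then the \emph{time sharing vector} $(x_1\log c(G_1),\ldots,x_r\log c(G_r))$ is feasible.
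\end{prop}

These bounds can be far apart even when all the capacities in them are known. For a Paley graph and its complement they only place the total rate between $\frac12\log k$ and $\log k$.

Let $I$ be the identity matrix and $J$ the all-ones matrix. We write $P\preceq Q$ if $Q-P$ is positive semidefinite.

\begin{definition}\label{d-tau}
A real symmetric matrix $M$ indexed by $\Sigma$ is \emph{suitable} for $G$ if $M\succeq J$ and $M(a,b)=0$ whenever $a,b$ are not confusable in $G$. Let $\KK(G)$ be the set of symmetric matrices $K$ such that $K\succeq M$ for some suitable $M$. Let $\tau(G)$ be the least $t\ge0$ for which $J+tI\in\KK(G)$.
\end{definition}

Since $kI$ is always suitable, $\tau(G)\le k$, and the minimum is attained by compactness. Up to a factor of 2, $\tau$ is a parameter that Haemers \cite{H2} used to bound the sizes of two vertex sets with no edges between them.

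\begin{prop}\label{p-tau}
Let $G$ have adjacency matrix $A$ and Lov\'asz number $\vartheta(G)$.
\begin{enumerate}
\item[(a)] $\vartheta(G)=\min_{K\in\KK(G)}\max_{a,b}|K(a,b)|$. Hence $c(G)\le\vartheta(G)\le1+\tau(G)$.
\item[(b)] If $G$ is $d$-regular with $d\ge1$ and eigenvalues $\lambda_1\ge\cdots\ge\lambda_k$, then
$\tau(G)\le k(\lambda_2-\lambda_k)/(d-\lambda_k)$.
\item[(c)] For every $p>0$, $\tau(G)\le\frac2p\|A-pJ\|$, where $\|\cdot\|$ is the operator norm.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Theorem 3]{L}, $\vartheta(G)$ is the least $t$ such that $B\preceq tI$ for some symmetric $B$ with ones on the diagonal and on the non-adjacent pairs. The substitution $M=tI+J-B$ shows that $\vartheta(G)$ is the least possible value of the largest diagonal entry of a suitable matrix. In a positive semidefinite matrix the largest absolute value of an entry occurs on the diagonal, so (a) follows.

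For (b) take $M=\frac{k}{d-\lambda_k}(A-\lambda_kI)$. It has eigenvalue $k$ on the all-ones vector, and its other eigenvalues lie between 0 and the stated bound. For (c) take $M=\frac1p(A+\|A-pJ\|I)$.
\end{proof}

\subsection{Previous Results}

When every $G_i$ is a disjoint union of cliques, the feasible vectors are described by the theorem of Marton \cite{M} and Pinsker \cite{P} on deterministic broadcast channels (see \cite[Theorem 5]{W}, and \cite{QCP} for a recent treatment). Joint encoding can gain a great deal there. Weinstein also proved that time sharing is optimal if $G_1$ is a complete graph with the edges of a $d$-clique removed, and $G_2$ is either edgeless or, for $d\le(k+1)/2$, the complement of $G_1$.

The closest earlier work is that of Hu and Shayevitz \cite{HS}, who studied two users of whom one is noiseless. For a regular confusion graph they proved a Lov\'asz-type bound, using the quadratic form approach of McEliece, Rodemich and Rumsey \cite{MRR}. Our first step is the same as theirs: the quadratic form has no terms between codewords that carry different messages for user 1. The remaining terms are those between codewords that carry the same message. We dominate them in the semidefinite order, and then bound them using the fact that the \emph{other users} can decode.

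\subsection{Our Results}

Our main theorem makes no assumption on any of the graphs.

\begin{theo}\label{t-add}
Let $\beta=(1,\beta_2,\ldots,\beta_r)$ with $0\le\beta_i\le1$, and let $\beta'=(\beta_2,\ldots,\beta_r)$. For all graphs $G_1,\ldots,G_r$ on $\Sigma$,
$$
2^{S_\beta(G_1,\ldots,G_r)}\le\tau(G_1)+2^{S_{\beta'}(G_2,\ldots,G_r)}.
$$
In particular, every feasible vector satisfies
$$
R_1+\cdots+R_r\le\log\big(\tau(G_1)+\cdots+\tau(G_{r-1})+c(G_r)\big).
$$
\end{theo}

Proposition \ref{p-basic} bounds the total rate by the logarithm of a product of single-user quantities. Theorem \ref{t-add} bounds it by the logarithm of a sum. Any upper bound on $c(G_r)$ may be inserted, including the Haemers bound over any field. Varying the weights, we obtain a statement about the whole region.

\begin{theo}\label{t-region}
Every feasible vector can be written as
$$
R_i=x_i\log(1+\tau(G_i))+y_i\qquad(1\le i\le r),
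$$
where $x_i,y_i\ge0$, $\sum_ix_i\le1$ and $\sum_iy_i\le\log r$. The statement becomes false if $\log r$ is replaced by $\frac12\log r-2$, for every $r\ge3$.
\end{theo}

\begin{definition}
A graph $G$ is \emph{$C$-tight} if $1+\tau(G)\le C\cdot c(G)$.
\end{definition}

\begin{coro}\label{c-tight}
If $G_1,\ldots,G_r$ are $C$-tight, then every feasible vector is the sum of a time sharing vector and a nonnegative vector whose entries add up to at most $\log(Cr)$.

Paley graphs, Kneser graphs, edgeless graphs, and complete graphs with the edges of a clique removed are all $3$-tight. For an absolute constant $C$, a random self-complementary graph (defined in Section \ref{s-sharing}) is $C$-tight with probability tending to 1.
\end{coro}

The error depends neither on $k$ nor on how the graphs are placed relative to each other. For complementary users and for typical graphs we get the following.

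\begin{coro}\label{c-comp}
If $G$ is a Paley graph on $k$ vertices, the total rate of $(G,\overline G)$ lies between $\frac12\log k$ and $\frac12\log k+\log3$.

For almost every graph $G$ on $k$ vertices, the total rate of $(G,\overline G)$ is at most $\frac12\log k+O(1)$. Moreover, adding a user with graph $G$ to any system of total rate at least $(\frac12+\epsilon)\log k$ raises the total rate by only $O(k^{-\epsilon})$.
\end{coro}

The parameter $\tau$ is too large for graphs such as unions of big cliques. The same method gives a bound that handles these as well. For $\beta_1\ge\cdots\ge\beta_r>0$ define
$$
\vartheta_\beta(G_1,\ldots,G_r)=\inf_{K_1}\max_{a_1}\ \inf_{K_2}\max_{a_2}\ \cdots\ \inf_{K_r}\max_{a_r}\ \max_b\ \prod_{i=1}^r|K_i(a_i,b)|^{\beta_i},
$$
where $K_i\in\KK(G_i)$ and $a_i,b\in\Sigma$. Note that $K_i$ may depend on $a_1,\ldots,a_{i-1}$. For $r=1$ and $\beta_1=1$ this is $\vartheta(G_1)$, by Proposition \ref{p-tau}(a).

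\begin{theo}\label{t-theta}
For all graphs $G_1,\ldots,G_r$ and all $\beta_1\ge\cdots\ge\beta_r>0$,
$$
S_\beta(G_1,\ldots,G_r)\le\log\vartheta_\beta(G_1,\ldots,G_r).
$$
Equality holds if every $G_i$ is a disjoint union of cliques.
\end{theo}

The users can be listed in any order, so this one formula contains both the Lov\'asz bound and the Marton--Pinsker converse. Finally, in the setting of Hu and Shayevitz the error for Paley graphs can be made to tend to zero.

\begin{theo}\label{t-paley}
Let $G_1$ be a Paley graph on $k$ vertices and let $G_2$ be edgeless. Every nonnegative vector with $R_1+\frac12R_2\le\frac12\log k$ is feasible, and every feasible vector satisfies
$$
R_1+\tfrac12R_2\le\tfrac12\log k+9k^{-1/8}.
$$
\end{theo}

\subsection{Organization}

Section \ref{s-add} proves Theorem \ref{t-add}, and Section \ref{s-sharing} derives Theorem \ref{t-region} and the two corollaries. Theorems \ref{t-theta} and \ref{t-paley} are proved in Sections \ref{s-theta} and \ref{s-paley}. Section \ref{s-end} describes what remains open. The proofs of two standard lemmas are in the Appendix.

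\section{One more user - a sum in place of a product}\label{s-add}

Fix a scheme $\phi$ of length $n$. It is injective, since equal words are confusable for every user. Its $j$'th \emph{row} is the set
$$
A_j=\{\phi(u):u_1=j\},\qquad j\in[m_1].
$$
Each row is the set of codewords of a scheme for users $2,\ldots,r$. Let $X=\cup_jA_j$. Expectations over a finite set refer to the uniform distribution.

\begin{lemma}\label{l-row}
Let $K_1,\ldots,K_n\in\KK(G_1)$, let $K=K_1\otimes\cdots\otimes K_n$, and let $w:X\to[0,\infty)$. Then there are $j\in[m_1]$ and $x\in A_j$ such that
$$
m_1\,\EE_{y\in X}\,w(y)\le\EE_{y\in A_j}\,|K(x,y)|\,w(y).
$$
\end{lemma}

\begin{proof}
Choose suitable matrices $M_t\preceq K_t$ and put $M=M_1\otimes\cdots\otimes M_n$. Tensor products preserve the order on positive semidefinite matrices, so $J^{\otimes n}\preceq M\preceq K$. Words in different rows are not confusable in $G_1$, so $M$ vanishes on every such pair.

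Let $v_j\in\mathbb R^{\Sigma^n}$ equal $w$ on $A_j$ and 0 elsewhere. Put $v=\sum_jv_j$ and $W=\sum_{y\in X}w(y)$. Then
\begin{equation}\label{e-rows}
W^2=v^TJ^{\otimes n}v\le v^TMv=\sum_jv_j^TMv_j .
\end{equation}
Since $M\preceq K$, it follows that
$$
W^2\le\sum_j\sum_{x\in A_j}w(x)\sum_{y\in A_j}|K(x,y)|\,w(y).
$$
We may assume $W>0$. The weights $w(x)$ add up to $W$, so the innermost sum is at least $W$ for some $j$ and $x$. Divide by $|A_j|=|X|/m_1$.
\end{proof}

We shall need to bound subsets of a row, and such a subset serves only some of the message tuples. A \emph{partial scheme} of length $n\ge0$ is a map $\psi:B\to\Sigma^n$, defined on a nonempty set $B\subseteq[m_1]\times\cdots\times[m_r]$, such that $\psi(u)$ and $\psi(v)$ are not confusable in $G_i$ whenever $u_i\ne v_i$. Its \emph{density} is $|B|/\prod_im_i$.

The next lemma is the achievability of a corner point in the Marton--Pinsker theorem. Here $H$ denotes entropy. A proof is given in the Appendix.

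\begin{lemma}\label{l-bin}
Let $\psi:B\to\Sigma^n$ be a partial scheme for $G_1,\ldots,G_r$, and let $(U_1,\ldots,U_r)$ be any random element of $B$. For all nonnegative weights $\beta$,
$$
\sum_i\beta_iH(U_i\mid U_1,\ldots,U_{i-1})\le nS_\beta(G_1,\ldots,G_r).
$$
\end{lemma}

\begin{lemma}\label{l-density}
If $\beta\in[0,1]^r$, then the density $\delta$ of a partial scheme of length $n$ satisfies
$$
\delta\le2^{nS_\beta(G_1,\ldots,G_r)}\prod_im_i^{-\beta_i}.
$$
\end{lemma}

\begin{proof}
Let $U$ be uniform on $B$ and put $h_i=H(U_i\mid U_1,\ldots,U_{i-1})$. Then $h_i\le\log m_i$ and $\sum_ih_i=\log|B|$. As $\beta_i\le1$,
$$
\sum_i\beta_i(\log m_i-h_i)\le\sum_i(\log m_i-h_i)=\log(1/\delta).
$$
By Lemma \ref{l-bin}, $\sum_i\beta_ih_i\le nS_\beta$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-add}]
Put $\tau=\tau(G_1)$ and $Z=2^{S_{\beta'}(G_2,\ldots,G_r)}$, and fix a scheme of length $n$. Apply Lemma \ref{l-row} with $w\equiv1$ and $K_t=J+\tau I$ for every $t$. We obtain a row $A_j$ and a word $x\in A_j$ with
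\begin{equation}\label{e-expand}
m_1\le\EE_{y\in A_j}\prod_{t=1}^n\big(1+\tau\cdot{\bf 1}[y_t=x_t]\big)
=\sum_{T\subseteq[n]}\tau^{|T|}\,\delta_T ,
\end{equation}
where $\delta_T$ is the fraction of the words of $A_j$ that agree with $x$ on $T$.

Fix $T$. The words counted by $\delta_T$ agree with each other on $T$, so a user who distinguishes two of them does so at a position outside $T$. After deleting the positions in $T$, they form a partial scheme for $G_2,\ldots,G_r$ of length $n-|T|$ and density $\delta_T$. By Lemma \ref{l-density},
$$
\delta_T\le Z^{\,n-|T|}\prod_{i\ge2}m_i^{-\beta_i}.
$$
(For $r=1$ this reads $\delta_T\le1$.) Substituting in \eqref{e-expand} gives
$$
m_1\prod_{i\ge2}m_i^{\beta_i}\le\sum_{T\subseteq[n]}\tau^{|T|}Z^{\,n-|T|}=(\tau+Z)^n .
$$
This proves the first assertion. The second follows by applying it $r-1$ times with all weights equal to 1, since the total rate of user $r$ alone is $\log c(G_r)$.
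\end{proof}

\section{Tight graphs - time sharing is nearly optimal}\label{s-sharing}

\subsection{Proof of Theorem \ref{t-region}}

Put $\ell_i=\log(1+\tau(G_i))$. We first show by induction on $r$ that for all nonnegative weights,
\begin{equation}\label{e-support}
S_\beta(G_1,\ldots,G_r)\le\max_i\beta_i\ell_i+\big(\max_i\beta_i\big)\log r .
\end{equation}
We may assume $\beta\ne0$. After reordering the users and scaling, $\beta_1=\max_i\beta_i=1$. For $r=1$ the claim is Theorem \ref{t-add}. For $r\ge2$ put $L=\max_i\beta_i\ell_i$. Then $\tau(G_1)\le2^L$, and the induction hypothesis gives $2^{S_{\beta'}}\le(r-1)2^L$. Theorem \ref{t-add} now gives $2^{S_\beta}\le r2^L$, which is \eqref{e-support}.

Let $Q$ be the set of vectors of the form described in the theorem. It is compact and convex, and together with each of its points it contains all smaller nonnegative vectors. Hence a nonnegative vector outside $Q$ is strictly separated from $Q$ by a nonnegative $\beta$. The maximum of $\sum_i\beta_iR_i$ over $Q$ is the right side of \eqref{e-support}. So every feasible vector lies in $Q$.

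For the last assertion take $r=k\ge3$, and let $G_i$ consist of the isolated letter $i$ and a clique on the other letters. The total rate is $\log r$, by \cite[Corollary 6]{W} or by Lemma \ref{l-bin} applied to a uniformly random letter. Let $z$ be the vector with entry $-(r-1)^{1/4}$ at $i$ and $(r-1)^{-1/4}$ elsewhere. Then $J+zz^T$ is suitable for $G_i$, so $\tau(G_i)\le\|z\|_2^2=2\sqrt{r-1}$. For a feasible vector of total rate $\log r$ we therefore must have
$$
\sum_iy_i\ge\log r-\log(3\sqrt r)>\tfrac12\log r-2 .
$$
This completes the proof. \qed

\subsection{Proofs of Corollaries \ref{c-tight} and \ref{c-comp}}

We use the following model of a random self-complementary graph, of the kind considered by Alon and Orlitsky \cite{AO}. Let $k$ be divisible by 4, and let $\pi$ be a permutation of $\Sigma$ whose cycles all have length 4. Every orbit of $\pi$ on unordered pairs has size 2 or 4. Along each orbit, declare the pairs to be edges and non-edges alternately, choosing between the two possibilities uniformly and independently.

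\begin{proof}[Proof of Corollary \ref{c-tight}]
For a $C$-tight graph, $\log c(G_i)\le\ell_i\le\log c(G_i)+\log C$. The first assertion therefore follows from Theorem \ref{t-region}.

Suppose that $G$ is $d$-regular, that $\lambda_2\le|\lambda_k|$, and that $c(G)$ equals the ratio bound $k|\lambda_k|/(d+|\lambda_k|)$. Proposition \ref{p-tau}(b) gives $\tau(G)\le2c(G)$, so $G$ is 3-tight. This applies to the following graphs, whose capacities were determined in \cite{L}.
\begin{itemize}
\item The Paley graph on $k$ vertices has degree $(k-1)/2$, further eigenvalues $(-1\pm\sqrt k)/2$, and capacity $\sqrt k$.
\item The Kneser graph on the $t$-subsets of an $s$-set, $s\ge2t$, has eigenvalues $(-1)^j\binom{s-t-j}{t-j}$ for $0\le j\le t$, with $j=0$ occurring once. Its capacity is $\binom{s-1}{t-1}$.
\end{itemize}

Next let $G$ be a complete graph with the edges inside a set $D$ removed, so that $c(G)=|D|$. Add to $J$ the matrix that equals $|D|I-J$ on $D\times D$ and 0 elsewhere. The result is suitable and shows that $\tau(G)\le|D|$. The edgeless graph is the case $D=\Sigma$.

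Finally let $G$ be a random self-complementary graph. No two of the $k$ words $(a,\pi(a))$ are confusable, so $c(G)\ge\sqrt k$. Number the pairs in each orbit and split the matrix $2A-J+I$ according to these numbers. This writes it as a sum of four symmetric matrices, each having independent, mean zero entries in $\{0,\pm1\}$ on and above the diagonal. Each has norm $O(\sqrt k)$ with probability tending to 1 \cite[Section 4.4]{V}. By Proposition \ref{p-tau}(c), $\tau(G)=O(\sqrt k)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-comp}]
By Theorem \ref{t-add}, the total rate of $(G,\overline G)$ is at most $\log(\tau(G)+c(\overline G))$. For a Paley graph, $\tau(G)\le2\sqrt k$ and $c(G)=c(\overline G)=\sqrt k$.

For almost every graph, $\|A-\frac12J\|=O(\sqrt k)$ \cite[Section 4.4]{V}, and the same holds for its complement. Hence $\tau(G)$ and $c(\overline G)\le1+\tau(\overline G)$ are both $O(\sqrt k)$. Adding such a user to a system of total rate $\log Z$ raises the total rate by at most $\log(1+\tau(G)/Z)$. This is $O(k^{-\epsilon})$ when $Z\ge k^{1/2+\epsilon}$.
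\end{proof}

\section{Many users - a theta function}\label{s-theta}

This section proves Theorem \ref{t-theta}.

\begin{proof}[Upper bound]
For $f:\Sigma\to[0,\infty)$ define
$$
\Phi_{r+1}(f)=\max_bf(b),\qquad
\Phi_i(f)=\inf_{K\in\KK(G_i)}\max_a\ \Phi_{i+1}\big(|K(a,\cdot)|^{\beta_i}f\big).
$$
Thus $\vartheta_\beta=\Phi_1({\bf 1})$. Set $\beta_{r+1}=\beta_r$.

Let $X$ be the set of codewords of a scheme of length $n$ for users $i,\ldots,r$. Let $f_1,\ldots,f_n$ be nonnegative functions on $\Sigma$, and put $F(y)=\prod_tf_t(y_t)$. We claim that
\begin{equation}\label{e-induct}
\Big(\prod_{l\ge i}m_l^{\beta_l}\Big)\Big(\EE_{y\in X}F(y)^{1/\beta_i}\Big)^{\beta_i}\le\prod_{t=1}^n\Phi_i(f_t).
\end{equation}
The case $i=1$, $f_t\equiv1$ is the required bound.

We use downward induction on $i$. For $i=r+1$ the set $X$ is a single word and \eqref{e-induct} is clear. For $i\le r$ fix $\epsilon>0$, and choose $K_t\in\KK(G_i)$ that attains the infimum defining $\Phi_i(f_t)$ to within $\epsilon$. Apply Lemma \ref{l-row} with user $i$ as the first user and $w=F^{1/\beta_i}$. It gives a row $A_j$ and a word $x$. Put
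$$
f_t'=|K_t(x_t,\cdot)|^{\beta_i}f_t,\qquad F'(y)=\prod_tf'_t(y_t).
$$
Then
$$
m_i^{\beta_i}\big(\EE_XF^{1/\beta_i}\big)^{\beta_i}
\le\big(\EE_{A_j}(F')^{1/\beta_i}\big)^{\beta_i}
\le\big(\EE_{A_j}(F')^{1/\beta_{i+1}}\big)^{\beta_{i+1}}.
$$
The first inequality is the lemma. The second is the power mean inequality, as $\beta_{i+1}\le\beta_i$. By the induction hypothesis for $A_j$, the left side of \eqref{e-induct} is at most
$$
\prod_t\Phi_{i+1}(f_t')\le\prod_t(\Phi_i(f_t)+\epsilon).
$$
Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Equality for unions of cliques]
A \emph{cell of depth $i$} is a nonempty intersection of one component of each of $G_1,\ldots,G_i$. The only cell of depth 0 is $\Sigma$. Put $V_r(D)=1$ for all cells of depth $r$. For a cell $D$ of depth $i-1$, with $D'$ ranging over the cells of depth $i$ inside it, put
$$
V_{i-1}(D)=\Big(\sum_{D'}V_i(D')^{1/\beta_i}\Big)^{\beta_i},\qquad
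p_i(D'\mid D)=\Big(\frac{V_i(D')}{V_{i-1}(D)}\Big)^{1/\beta_i}.
$$
Each $p_i(\cdot\mid D)$ is a probability distribution. Along every chain of cells $\Sigma=D_0\supseteq\cdots\supseteq D_r$,
\begin{equation}\label{e-chain}
\prod_ip_i(D_i\mid D_{i-1})^{-\beta_i}=V_0(\Sigma).
\end{equation}

Draw a chain at random using the $p_i$, and let $U_i$ be the component of $G_i$ that contains $D_i$. Choosing one letter from each cell of depth $r$ gives a partial scheme of length 1, whose messages are the components. By \eqref{e-chain} and Lemma \ref{l-bin},
$$
\log V_0(\Sigma)=\sum_i\beta_iH(U_i\mid U_1,\ldots,U_{i-1})\le S_\beta .
$$

It remains to show that $\vartheta_\beta\le V_0(\Sigma)$. Give the components $Y$ of $G_i$ positive weights $q_Y$ of sum at most 1. By the Cauchy--Schwarz inequality, the matrix that equals $1/q_Y$ on each block $Y\times Y$ and 0 elsewhere is suitable for $G_i$. We take every $K_i$ of this form.

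Fix $0<\epsilon<1$. Given $a_1,\ldots,a_{i-1}$, let $D$ be the intersection over $l<i$ of the component of $a_l$ in $G_l$. If $D$ is empty, the product in the definition of $\vartheta_\beta$ vanishes for every $b$, whatever weights we use. Otherwise put $q_Y=(1-\epsilon)p_i(D\cap Y\mid D)$ if $Y$ meets $D$, and $q_Y=\epsilon/k$ if it does not.

The product is nonzero only when $b$ lies in the component of $a_i$ for every $i$. In that case \eqref{e-chain} shows that it equals $(1-\epsilon)^{-\sum_i\beta_i}V_0(\Sigma)$. Let $\epsilon\to0$.
\end{proof}

\section{A Paley graph and a noiseless user - closing the gap}\label{s-paley}

We use the following standard tensorization fact (see, e.g., \cite{B}), whose proof is recalled in the Appendix.

\begin{lemma}\label{l-tensor}
Let $1\le p\le2$. If a real matrix $P$ satisfies $\|Pv\|_2\le L\|v\|_p$ for all $v$, then $\|P^{\otimes n}v\|_2\le L^n\|v\|_p$ for all $n$ and $v$.
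\end{lemma}

\begin{proof}[Proof of Theorem \ref{t-paley}]
The first assertion is time sharing. For the second, take the suitable matrix $M$ from the proof of Proposition \ref{p-tau}(b), and write $M=J+N$. Then $0\preceq N\preceq2\sqrt k\,I$. The diagonal entries of $N$ equal $\sqrt k-1$, and its other entries equal $-1$ or $(\sqrt k-1)/(\sqrt k+1)$. Write $\|v\|_N=(v^TNv)^{1/2}$. We claim that
\begin{equation}\label{e-norm}
(v^TMv)^{1/2}\le L\|v\|_{4/3},\qquad L=k^{1/4}+3k^{1/8}.
\end{equation}

Assume $\|v\|_{4/3}=1$. Split $v=v'+v''$, where $v'$ keeps the entries of absolute value greater than $k^{-3/8}$. Put $s=\|v'\|_{4/3}$ and $t=\|v''\|_{4/3}$. Then $s^2+t^2\le s^{4/3}+t^{4/3}=1$, and
$$
\|v'\|_1\le k^{1/8},\qquad\|v'\|_2\le s,\qquad\|v''\|_1\le k^{1/4}t,\qquad\|v''\|_2^2\le k^{-1/4}.
$$
The entries of $N$ give $\|v'\|_N^2\le\sqrt k\,\|v'\|_2^2+\|v'\|_1^2$, and its norm gives $\|v''\|_N^2\le2k^{1/4}$. Therefore
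$$
\Big|\sum_av(a)\Big|\le k^{1/4}t+k^{1/8},\qquad
\|v\|_N\le k^{1/4}s+(1+\sqrt2)k^{1/8}.
$$
Now $v^TMv$ is the sum of the squares of these two left sides. Since $1+(1+\sqrt2)^2<9$, the triangle inequality in the plane gives \eqref{e-norm}.

By Lemma \ref{l-tensor} with $P=M^{1/2}$, the indicator vector $v_j$ of a row satisfies $v_j^TM^{\otimes n}v_j\le L^{2n}m_2^{3/2}$. Inequality \eqref{e-rows} with $w\equiv1$ now gives $(m_1m_2)^2\le m_1L^{2n}m_2^{3/2}$. Hence
$$
R_1+\tfrac12R_2\le2\log L=\tfrac12\log k+2\log(1+3k^{-1/8})\le\tfrac12\log k+9k^{-1/8},
$$
as claimed.
\end{proof}

\section{Conclusions and open problems}\label{s-end}

Large gains from joint encoding are possible only if some user has $1+\tau(G)$ much larger than $c(G)$, or if there are many users. When all the graphs are tight, the region is now known up to $\log r+O(1)$ bits, however large the alphabet. For unions of cliques, where the gains can be large, the function $\vartheta_\beta$ accounts for them exactly.

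Our new descriptions of regions hold up to an additive error and are not exact. They also give no new bound on the Shannon capacity of a single graph. We leave the following questions open.

\begin{itemize}
\item Is time sharing exactly optimal for a large Paley graph and its complement? Corollary \ref{c-comp} leaves a gap of $\log3$ bits.

\item The best possible error in Theorem \ref{t-region} lies between $\frac12\log r-2$ and $\log r$. What is the right coefficient?

\item For a random graph $G$, the total rate of $(G,\overline G)$ lies between $\log\log k$ and $\frac12\log k+O(1)$. Alon's conjecture that $c(G)=O(\log k)$ almost surely \cite{A} would place it at $O(\log\log k)$. Our method cannot prove this, since $1+\tau(G)\ge\vartheta(G)$.

\item In Theorem \ref{t-add} a rank bound over a finite field can be used only for the last user. Is there a rank analogue of $\tau$ that obeys a similar addition rule?
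\end{itemize}

\appendix
\section{Proofs of Lemmas \ref{l-bin} and \ref{l-tensor}}

\begin{proof}[Proof of Lemma \ref{l-bin}]
If $n=0$ then $|B|=1$ and there is nothing to prove. By continuity we may assume that the distribution of $U$ is rational. Let $N$ be a large multiple of its common denominator, and put $h_i=H(U_i\mid U_1,\ldots,U_{i-1})$.

Let ${\cal T}\subseteq B^N$ be the set of sequences whose empirical distribution is that of $U$. Write a member of ${\cal T}$ as $(u^1,\ldots,u^r)$ with $u^i\in[m_i]^N$. Call $(u^1,\ldots,u^i)$ \emph{admissible} if it extends to a member of ${\cal T}$.

Permutations of the $N$ positions act transitively on ${\cal T}$. So all admissible tuples $(u^1,\ldots,u^{i-1})$ have the same number $e_i$ of admissible extensions by a sequence $u^i$. The product $e_1\cdots e_i$ is the multinomial coefficient that counts the admissible $i$-tuples. By Stirling's formula its logarithm is $NH(U_1,\ldots,U_i)+O(\log N)$. Hence $\log e_i=Nh_i+O(\log N)$.

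Put $m_i'=\max\{1,\lfloor e_i/N^2\rfloor\}$, and color the members of $[m_i]^N$ independently and uniformly with $m_i'$ colors. The probability that a given admissible tuple has no extension of a given color is $(1-1/m_i')^{e_i}\le\exp(-N^2)$. There are only $2^{O(N)}$ such events. So for large $N$ there are colorings in which every admissible tuple has extensions of all colors.

To send $(j_1,\ldots,j_r)$, choose $u^1,\ldots,u^r$ in turn, keeping the tuple admissible, with $u^i$ of color $j_i$. Apply $\psi$ at each of the $N$ positions and concatenate the results. If two message tuples differ in entry $i$, then their sequences $u^i$ differ at some position, and the corresponding blocks are not confusable in $G_i$. This is a scheme of length $nN$, so $\sum_i\beta_i\log m_i'\le nNS_\beta$. Divide by $N$ and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-tensor}]
We use induction on $n$. Write $v=(v_a)_a$ according to the first coordinate, and put $z_a=P^{\otimes(n-1)}v_a$. Then
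$$
\|P^{\otimes n}v\|_2^2\le L^2\sum_y\Big(\sum_a|z_a(y)|^p\Big)^{2/p}
\le L^2\Big(\sum_a\|z_a\|_2^p\Big)^{2/p}\le L^{2n}\|v\|_p^2 .
$$
The middle step is the triangle inequality in $\ell_{2/p}$, and the last step is the induction hypothesis.
\end{proof}

\end{document}
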